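\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\w}{\omega}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Sol}{Sol}

\title[The Kobayashi pseudodistance of tame tori]{The Kobayashi pseudodistance of tame almost complex tori and torus bundles}
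\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bangert showed that a torus $T^{2n}$ contains an entire curve for every almost complex structure tamed by the standard symplectic form. We prove that any two of its points are joined by a chain of $2n$ entire curves, so that its Kobayashi pseudodistance vanishes identically. Vanishing also holds in the presence of any free symplectic torus action with coisotropic orbits, and for all left-invariant forms on $T^2$-bundles over $T^2$. It fails for some symplectic Calabi--Yau $6$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a connected almost complex manifold. Its \textbf{Kobayashi pseudodistance} $d_J$ is the largest pseudodistance for which all $J$-holomorphic maps from the Poincar\'e disk to $M$ are $1$-Lipschitz. It vanishes along \textbf{entire curves}, the nonconstant $J$-holomorphic maps $\C\to M$. Hyperbolicity, meaning that $d_J$ is a distance, is one extreme. The other is $d_J\equiv0$. Kobayashi \cite{Kob76} predicted the latter for compact K\"ahler manifolds with $c_1=0$. This is clear for complex tori and is a theorem for K3 surfaces \cite{KLV14}.

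We study the second extreme as a property of a symplectic form.

\begin{definition}
A \textbf{Brody cylinder} in a closed almost complex manifold is a nonconstant $J$-holomorphic map from $\R\times S^1$, where $S^1=\R/\Z$, with bounded derivative. A \textbf{chain} of $N$ curves joins $p$ to $q$ if there are points $p=x_0,\dots,x_N=q$ such that the $i$-th curve passes through $x_{i-1}$ and $x_i$. We call $(M,\w)$ \textbf{totally non-hyperbolic} if $d_J\equiv0$ for every $\w$-tame $J$.
\end{definition}

A Brody cylinder is covered by an entire curve, so $d_J$ vanishes between the ends of a chain of them. For small perturbations of a linear structure on a torus, Moser \cite{Mos95} constructed foliations by entire curves. Beyond the perturbative range, the subject begins with the following result.

\begin{theorem}[Bangert \cite{Ban98}]
If $J$ is tamed by the standard symplectic form on $T^{2n}$, then $(T^{2n},J)$ contains an entire curve.
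\end{theorem}

Gromov \cite{Gro00} called for a general theory of such curves. Their existence has since been proved for certain products with $T^2$ by Cattalani \cite{Cat25}, under a curvature condition by Nguyen--Ning--Pusey-Nazzaro \cite{NNP26}, for surface bundles over $T^2$ with a compatible symplectic pair by Nguyen \cite{Ngu26}, and for invariant forms on nilmanifolds in \cite{Iso26}. These existence theorems show that $d_J(p,q)=0$ for \emph{some} pair $p\ne q$. To our knowledge the following has remained open.
\begin{center}
\emph{Does $d_J$ vanish identically for every tame almost complex structure on a torus?}
\end{center}

\subsection{Main theorem}
The answer is yes in every dimension. The proof covers a class of twisted torus bundles as well.

\begin{theorem}\label{thm:main}
Let $(M^{2n},\w)$ be a closed connected symplectic manifold with a free symplectic action of a torus $T$ whose orbits are coisotropic. Let $J$ be any $\w$-tame almost complex structure.
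\begin{enumerate}[label=(\roman*)]
\item There is an $N$ such that any two points of $M$ are joined by a chain of $N$ Brody cylinders. For a constant coefficient form on $M=T^{2n}$, one can take $N=2n$.
\item Any two points of the universal cover $\tM$ are joined by a finite chain of entire curves.
\end{enumerate}
In particular $(M,\w)$ is totally non-hyperbolic.
\end{theorem}

No invariance is assumed of $J$. A subharmonic function on $\C$ that is bounded above is constant, so (ii) gives a Liouville theorem.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, every $J$-plurisubharmonic function on $\tM$ that is bounded above is constant.
\end{corollary}

Our argument shares features with the method of \cite{Ngu26}, which builds on \cite{Cat25}. There a special structure of $\w$ supplies a sequence of expanding Cauchy--Riemann problems without bubbling, each with an evaluation map of degree one mod $2$. The degree gives a solution for every tame $J$, and homological area estimates give a limit.

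We use such a degree for more than nonemptiness. Working with cylinders around circle orbits rather than disks, we show that the degree survives the limit in a cohomological form which is stable under fiber products. Whole families of cylinders can then be concatenated. We control the endpoint of the resulting chain only up to a bounded error, but the degree turns this coarse control into surjectivity.

Several ingredients are borrowed. The inhomogeneous equation is Gromov's \cite{Gro85}, and twisting it by a loop of symplectomorphisms is Seidel's device \cite{Sei97}. The injection of the cohomology of a manifold into that of a space of bounded trajectories goes back to Floer \cite{Flo89} and Hofer \cite{Hof88}. Our way of approaching a target by finitely many imprecise moves is modeled on an argument of Bieri--Strebel \cite{BS80}.

\subsection{Application to $T^2$-bundles over $T^2$}
An orientable $T^2$-bundle over $T^2$ has geometric type $\R^4$, $\Nil^3\times\R$, $\Nil^4$ or $\Sol^3\times\R$ \cite{Ue90,Gei92}. Theorem \ref{thm:main} handles the first two types, including the Kodaira--Thurston manifold. For the other two we combine our cylinders with closed curves in large finite covers.

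\begin{theorem}\label{thm:bundles}
Every left-invariant symplectic form on an orientable $T^2$-bundle over $T^2$ is totally non-hyperbolic.
\end{theorem}

The condition $c_1=0$ does not by itself account for these results. The literal symplectic version of Kobayashi's prediction is false.

\begin{proposition}\label{prop:CY}
There is a closed symplectic $6$-manifold with $c_1=0$ and a compatible $J$ such that $d_J\not\equiv0$.
\end{proposition}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on torus actions, on maps of odd degree and on $d_J$. Section \ref{sec:cyl} constructs the families of cylinders and estimates their displacement. Theorem \ref{thm:main} is proved in Section \ref{sec:chains} and Theorem \ref{thm:bundles} in Section \ref{sec:bundles}. Appendix \ref{app} contains the example of Proposition \ref{prop:CY}.

\section{Preliminaries}\label{sec:prelim}

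\subsection{Coisotropic torus actions}\label{sub:torus}
Let $T=\ft/\Lambda$ act symplectically on a closed connected manifold $(M,\w)$. Fix an inner product on $\ft$ and a $T$-invariant Riemannian metric on $M$. We identify $Y\in\ft$ with its vector field, and write $Y\cdot x$ for its time-one flow on $M$ or $\tM$. The $1$-form
\[
\alpha_Y=\w(\,\cdot\,,Y)
\]
is closed and $T$-invariant.

Suppose that the action is free with coisotropic orbits. Such actions are classified in \cite{Ben02,DP07}; we need only the following description. The functions $\w(Y,Y')$ are constant because $[Y,Y']=0$. Let $\fl\subset\ft$ be the radical of this skew form. By coisotropy, $\fl$ spans the symplectic complement of each orbit, so $\dim\fl=\dim M/T$. The forms $\alpha_\xi$, for $\xi$ in a basis of $\fl$, therefore descend to a closed coframe on $M/T$. Thus $M/T$ is a torus, and there is a principal $\ft$-bundle
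\[
\pi\colon\tM\to\fl,\qquad \langle d\pi,\xi\rangle=\alpha_\xi\quad(\xi\in\fl).
\]
In particular $\tM$ is diffeomorphic to $\R^{2n}$ and $\Lambda$ injects into $\pi_1(M)$. Deck transformations commute with $\ft$ and act on $\fl$ by translations.

Fix a connection on $M\to M/T$. Given $x,y\in\tM$, lift the segment from $\pi(x)$ to $\pi(y)$ horizontally, starting at $x$. Call its endpoint $x^*$, and define $\tau(x,y)\in\ft$ by $y=\tau(x,y)\cdot x^*$. Then $\tau$ is continuous, and
\begin{equation}\label{eq:tau}
\dist\bigl(\tau(x,y)\cdot x,\,y\bigr)=\dist(x,x^*)\le C\,|\pi(x)-\pi(y)|.
\end{equation}
The \emph{standard path} from $x$ to $y$ is this horizontal lift followed by $t\mapsto(t\tau(x,y))\cdot x^*$, $0\le t\le1$. It depends continuously on $(x,y)$ and is equivariant under deck transformations. By cocompactness, its diameter is bounded in terms of $\dist(x,y)$.

\subsection{Essential maps}
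We use \v Cech cohomology $\check H^*$ with $\Z/2$ coefficients. It is continuous under inverse limits of compact spaces. It is also \emph{taut}: the cohomology of a closed subset of a metrizable space is the direct limit of the cohomologies of its neighborhoods \cite[Chapter 6]{Spa66}.

\begin{definition}
A map $E\to B$ of compact metrizable spaces is \textbf{essential} if, for every map $Z\to B$ from a compact metrizable space, the projection $Z\times_BE\to Z$ is injective on $\check H^*$.
\end{definition}

Taking $Z$ to be a point shows that essential maps are surjective.

\begin{lemma}\label{lem:ess}
Let $M$ be a closed connected manifold.
\begin{enumerate}[label=(\roman*)]
\item Pullbacks and compositions of essential maps are essential.
\item If $W$ is a closed manifold with $\dim W=\dim M$ and $f\colon W\to M$ has degree one mod $2$, then $f$ is essential.
\item Let $Q$ be metrizable, $e\colon Q\to M$ continuous, and $E\subset Q$ compact. Suppose that for every neighborhood $U$ of $E$ there is a map $j\colon E'\to U$ from a compact metrizable space such that $e\circ j$ is essential. Then $e|_E$ is essential.
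\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition.

For (ii), let $h\colon Z\to M$ be given, and let $a\in\check H^*(Z)$ vanish on $Z\times_MW$. Embed $Z$ in the Hilbert cube. Let $Z_k\subset M\times\R^k$ be its image under $h$ and the first $k$ coordinates. Then $Z=\varprojlim Z_k$ and $Z\times_MW=\varprojlim(Z_k\times_MW)$. By continuity we may assume that $Z\subset M\times\R^k$.

Now $Z\times_MW=F^{-1}(Z)$ for the proper map $F=f\times\mathrm{id}_{\R^k}$. By tautness and properness, $a$ extends to an open set $U\supset Z$ with $F^*a=0$ on $F^{-1}(U)$. The map $F$ has degree one over each component of $U$. In locally finite homology,
\[
a\cap[U]=F_*\bigl(F^*a\cap[F^{-1}(U)]\bigr)=0,
\]
so $a=0$ by Poincar\'e duality.

For (iii), let $a\in\check H^*(Z)$ vanish on $Z\times_ME$. By tautness it vanishes on a neighborhood of this set in $Z\times_MQ$. As $Z$ is compact, that neighborhood contains $Z\times_MU$ for some neighborhood $U$ of $E$. Hence $a$ vanishes on the corresponding $Z\times_ME'$, and $a=0$.
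\end{proof}

\subsection{The Kobayashi pseudodistance}
We normalize the Poincar\'e metric to have curvature $-1$. The pseudodistance $d_J$ is finite and continuous, and pseudoholomorphic maps do not increase it \cite{KO99}. On a closed Riemann surface it is zero in genus at most one, and is the hyperbolic distance otherwise. If it vanishes on a connected covering space of $M$, then it vanishes on $M$.

\section{Circle orbits and pseudoholomorphic cylinders}\label{sec:cyl}

In this section $(M,\w)$ is closed and aspherical, $T$ acts symplectically, $\Lambda$ injects into $\pi_1(M)$, and $J$ is tame. Coisotropy is needed only in Lemma \ref{lem:drift}. Choose positive constants $\kappa,C_0,\sigma$ such that
\[
|w|^2\le\kappa\,\w(w,Jw)\quad(w\in TM),\qquad |\alpha_Y|\le C_0|Y|\quad(Y\in\ft),
\]
and every noncontractible loop has length at least $\sigma$.

Fix $\gamma\in\Lambda\setminus\{0\}$ and put $\phi_t(x)=(t\gamma)\cdot x$. Constants other than $\kappa,C_0,\sigma$ may depend on $\gamma$. We say that a map $u(s,t)$ from a cylinder to $M$ has \emph{class $\gamma$} if
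\[
v(s,t)=\phi_{-t}\bigl(u(s,t)\bigr)
\]
is null-homotopic. The loops $u(s,\cdot)$ are then noncontractible.

\subsection{Long cylinders with evaluation of degree one}
View $S^2$ as $\R\times S^1$ with two points added. For $R\ge4$, choose a smooth function $\beta(s)$ and a smooth family of tame structures $J_{s,t}$ with
\[
(\beta,J_{s,t})=(1,\phi_t^*J)\ \text{ for }|s|\le R,\qquad
(\beta,J_{s,t})=(0,J)\ \text{ for }|s|\ge R+1.
\]
This is possible since the space of tame structures is contractible. On the two transition regions we use translates of data independent of $R$. Let $\cM_R$ be the space of smooth maps $v\colon S^2\to M$ satisfying
\begin{equation}\label{eq:CR}
\partial_sv+J_{s,t}(v)\bigl(\partial_tv+\beta(s)\gamma(v)\bigr)=0.
\end{equation}
For such $v$, the map $u(s,t)=\phi_t(v(s,t))$ has class $\gamma$ and is $J$-holomorphic on $[-R,R]\times S^1$.

\begin{lemma}\label{lem:finite}
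The space $\cM_R$ is compact, and $v\mapsto v(0,0)$ is an essential map $\cM_R\to M$. There is a constant $C_1$, independent of $R$ and $v$, such that $\int_{[-R,R]\times S^1}u^*\w\le C_1R$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:CR} has the form $\bar\partial_{J_z}v=\nu(z,v)$. Consider any equation of this form on $S^2$, with the $J_z$ in a compact set of tame structures. Tameness gives a pointwise inequality
\[
v^*\w\ge\bigl(c|dv|^2-C|\nu|^2\bigr)\,d\mathrm{vol}.
\]
Since $\pi_2(M)=0$, the left side integrates to zero. Hence
\[
\int|dv|^2\le C'\int|\nu(z,v)|^2.
\]
For \eqref{eq:CR} the right side is $O(R)$, which gives the area bound.

We now use the standard theory of the inhomogeneous equation \cite{Gro85,MS12}. The graphs of solutions are pseudoholomorphic sections of $S^2\times M$. A bubble would be a nonconstant $J_z$-holomorphic sphere in $M$, and there are none. By the energy bound, the solutions for any compact family of data $(J_z,\nu)$ form a compact set in $C^\infty$.

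For generic $\nu$ the solutions form a closed manifold of dimension $2n$, and generic paths of data give compact cobordisms. For the data $(J,0)$ the solutions are the constant maps, and they are regular. So for generic $\nu$, evaluation at $(0,0)$ has degree one mod $2$. It is essential by Lemma \ref{lem:ess}(ii).

Finally let generic data converge to those of \eqref{eq:CR}. By compactness their solution spaces eventually lie in any neighborhood of $\cM_R$ in $C^0(S^2,M)$. Now apply Lemma \ref{lem:ess}(iii).
\end{proof}

\subsection{Existence of Brody cylinders}
For a $J$-holomorphic map $u$ of class $\gamma$, set
\[
e(s)=\int_{S^1}\w(\partial_su,\partial_tu)\,dt,\quad
E(a,b)=\int_a^be(s)\,ds,\quad
I_Y(a,b)=\int_a^b\!\!\int_{S^1}\alpha_Y(\partial_su)\,dt\,ds.
\]
Both $|\partial_su|^2$ and $|\partial_tu|^2$ are at most $\kappa\,\w(\partial_su,\partial_tu)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
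e(s)\ge\sigma^2/\kappa,\qquad |I_Y(a,b)|\le C_0|Y|\sqrt{\kappa(b-a)E(a,b)}.
\end{equation}

Let $\cA(s)$ be the symplectic area of a disk bounding the contractible loop $v(s,\cdot)$. Since $\w(\partial_su,\partial_tu)=\w(\partial_sv,\partial_tv+\gamma)$, we have
\begin{equation}\label{eq:area}
E(a,b)=\cA(b)-\cA(a)+I_\gamma(a,b).
\end{equation}
The loop $v(s,\cdot)$ has length at most $\sqrt{\kappa e(s)}+\sup_M|\gamma|$. Lift it to $\tM$ starting in a fixed compact fundamental set, and integrate a fixed primitive of $\w$ along it. This gives a nondecreasing function $f$, independent of $u$, with
\begin{equation}\label{eq:iso}
|\cA(s)|\le f(e(s)).
\end{equation}

\begin{proposition}\label{prop:cyl}
There is a constant $K_\gamma$ with the following property. Let $\cC_\gamma$ be the space of $J$-holomorphic maps $u\colon\R\times S^1\to M$ of class $\gamma$ with $|du|\le K_\gamma$, in the topology of locally uniform convergence. Then $\cC_\gamma$ is compact and
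\[
\ev\colon\cC_\gamma\to M,\qquad u\mapsto u(0,0),
\]
is essential.
\end{proposition}

\begin{proof}
Let $u$ come from $v\in\cM_R$. We first show that its area cannot concentrate. By \eqref{eq:CS}--\eqref{eq:iso} and the inequality $xy\le(x^2+y^2)/2$, for $-R\le a\le b\le R$ we have
\begin{equation}\label{eq:local}
E(a,b)\le2f(e(a))+2f(e(b))+C_2(b-a),\qquad C_2=\kappa C_0^2|\gamma|^2.
\end{equation}
Put $e_0=2C_1+C_2+1$ and $L=4f(e_0)$, and consider the closed set
\[
G=\{s\in[-R,R]:e(s)\le e_0\}.
\]
Since $E(-R,R)\le C_1R$, the set $G$ meets both $[-R,-R/2]$ and $[R/2,R]$. If $a,b\in G$ and $(a,b)$ is disjoint from $G$, then \eqref{eq:local} gives
\[
e_0(b-a)\le L+C_2(b-a),
\]
so $b-a\le L$. Thus for $|s|\le R/2-1$, the interval $[s-1,s+1]$ lies in an interval of length at most $2L+2$ with endpoints in $G$. Applying \eqref{eq:local} again,
\[
E(s-1,s+1)\le L+C_2(2L+2).
\]

This bound is independent of $R$, $v$ and $s$. It follows that $|du|\le K_\gamma$ on $|s|\le R/2-1$ for a uniform $K_\gamma$. Otherwise rescaling would produce a nonconstant $J$-holomorphic plane of finite area, and hence a nonconstant $J$-holomorphic sphere.

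By Arzel\`a--Ascoli and elliptic regularity, $\cC_\gamma$ is compact. For the same reason, any sequence of maps $u$ coming from $\cM_R$, with $R\to\infty$, has a subsequence converging to an element of $\cC_\gamma$. So every neighborhood of $\cC_\gamma$ in $C^0_{\mathrm{loc}}(\R\times S^1,M)$ contains the image of $\cM_R$ for large $R$. Lemmas \ref{lem:finite} and \ref{lem:ess}(iii) finish the proof.
\end{proof}

\subsection{Displacement along a cylinder}
Let $\tilde u\colon\R^2\to\tM$ be a lift of $u\in\cC_\gamma$. It is an entire curve. The map $(-t\gamma)\cdot\tilde u(s,t)$ lifts $v$, so it is $1$-periodic in $t$ and has uniformly bounded derivative. Since $\ft$ acts by isometries, there is a constant $D_\gamma$ such that
\begin{equation}\label{eq:around}
\dist\bigl(\tilde u(s,t),\,(t\gamma)\cdot\tilde u(s,0)\bigr)\le D_\gamma
\qquad\text{for all }(s,t)\in\R^2.
\end{equation}
So motion in $t$ follows an orbit up to a bounded error. Motion in $s$ is less predictable, but it can be made to gain ground in any prescribed direction of the base.

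\begin{lemma}\label{lem:drift}
In the setting of Theorem \ref{thm:main}, suppose $\fl\ne0$. There are $\gamma_1,\dots,\gamma_r\in\Lambda\setminus\{0\}$, an open cover $U_1,\dots,U_r$ of the unit sphere of $\fl$, and constants $0<c<K$ with the following property. If $u\in\cC_{\gamma_j}$, $s\ge0$ and $w=\pi\tilde u(s,0)-\pi\tilde u(0,0)$, then
\[
|w|\le Ks\qquad\text{and}\qquad\langle w,\xi\rangle\ge cs-K\quad\text{for all }\xi\in U_j.
\]
\end{lemma}

\begin{proof}
Write $E=E(0,s)$ and $I_Y=I_Y(0,s)$. By \eqref{eq:CS} we have $s\le\kappa E/\sigma^2$, and therefore
\[
|I_Y|\le C_3|Y|E,\qquad C_3=C_0\kappa/\sigma.
\]
The constant $C_3$ does not depend on the class of $u$.

Fix a unit vector $\xi\in\fl$. The one-parameter subgroup it generates in $T$ is recurrent. Hence there are $\lambda>0$ and $\gamma\in\Lambda\setminus\{0\}$ with $|\gamma-\lambda\xi|\le1/(2C_3)$. On $\cC_\gamma$, the quantity $|\cA|$ is bounded by a constant $A$, by \eqref{eq:iso}. So \eqref{eq:area} yields
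\[
\lambda I_\xi=I_\gamma-I_{\gamma-\lambda\xi}\ge\frac E2-2A\ge\frac{\sigma^2s}{2\kappa}-2A.
\]
On the other hand,
\[
I_\xi=\int_0^1\bigl\langle\pi\tilde u(s,t)-\pi\tilde u(0,t),\,\xi\bigr\rangle\,dt.
\]
The derivative bound shows that this differs from $\langle w,\xi\rangle$ by a bounded amount, and that $|w|$ grows at most linearly. Thus there are $c_\xi,K_\xi>0$ with
\[
|w|\le K_\xi s,\qquad\langle w,\xi\rangle\ge2c_\xi s-K_\xi.
\]
It follows that $\langle w,\xi'\rangle\ge c_\xi s-K_\xi$ whenever $|\xi'-\xi|<c_\xi/K_\xi$. Finitely many of these neighborhoods cover the sphere.
\end{proof}

\section{Chains from essential families}\label{sec:chains}

We now assume the hypotheses of Theorem \ref{thm:main}. Fix $p\in\tM$ and a smoothly embedded closed $2n$-ball $\B\subset\tM$, whose points serve as targets.

\begin{definition}
A \textbf{family of chains of length $k$} over $\B$ consists of a compact metrizable space $Z$, an essential map $y\colon Z\to\B$, and a continuous map $x\colon Z\to\tM$, such that each $x(z)$ is joined to $p$ by a chain of $k$ lifted Brody cylinders.
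\end{definition}

The family of length zero is $Z=\B$, $y=\mathrm{id}$, $x\equiv p$. Given a family, a class $\gamma\in\Lambda\setminus\{0\}$, and a continuous map $\zeta\colon Z\to\R^2$, we \emph{extend by $(\gamma,\zeta)$} as follows. Let
\[
Z'=\{(z,u)\in Z\times\cC_\gamma: u(0,0)\text{ is the image of }x(z)\text{ in }M\}.
\]
Set $y'(z,u)=y(z)$ and $x'(z,u)=\tilde u(\zeta(z))$, where $\tilde u$ is the lift with $\tilde u(0,0)=x(z)$. By Proposition \ref{prop:cyl} and Lemma \ref{lem:ess}(i), this is a family of chains of length $k+1$. Functions on $Z$ are also regarded as functions on $Z'$.

\begin{proposition}\label{prop:coarse}
There is a constant $D$, independent of $p$ and $\B$, and a family of chains over $\B$ with $\dist(x(z),y(z))\le D$ for all $z$. Its length depends only on an upper bound for $\max_{y\in\B}|\pi(y)-\pi(p)|$, and equals $\dim T$ if $\fl=0$.
\end{proposition}

\begin{proof}
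There are two steps.
\begin{enumerate}[label=(\arabic*)]
\item We move in the $s$-direction until $\pi(x)$ is near $\pi(y)$.
\item We move in the $t$-direction until $x$ is near $y$.
\end{enumerate}

\textbf{(1)} This step is empty if $\fl=0$. Otherwise take the data of Lemma \ref{lem:drift} and a partition of unity $\{\chi_j\}$ subordinate to $\{U_j\}$. Given a family, write $\pi(y)-\pi(x)=\rho\,\xi$ with $\rho\ge0$ and $|\xi|=1$. Define
\[
s_j=\frac{c\rho}{K^2}\,\chi_j(\xi),\qquad j=1,\dots,r,
\]
with $s_j=0$ where $\rho=0$. These functions are continuous on $Z$. Extend successively by $(\gamma_j,(s_j,0))$ for $j=1,\dots,r$. We call this a \emph{round}.

If $s_j\ne0$ then $\xi\in U_j$. So the total change $w$ of $\pi(x)$ in one round satisfies
\[
|w|\le\frac{c\rho}{K},\qquad\langle w,\xi\rangle\ge\frac{c^2\rho}{K^2}-rK.
\]
Put $\theta=\sqrt{1-c^2/K^2}\in(0,1)$. The new distance $\rho'=|\rho\xi-w|$ obeys
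\[
(\rho')^2\le\theta^2\rho^2+2rK\rho,\qquad\text{so}\qquad\rho'\le\theta\rho+\frac{rK}{\theta}.
\]
Start with the family of length zero and perform $k$ rounds, where $\theta^k\max_{y\in\B}|\pi(y)-\pi(p)|\le1$. The result satisfies
\[
|\pi(y)-\pi(x)|\le D_1:=1+\frac{rK}{\theta(1-\theta)}.
\]

\textbf{(2)} Let $\delta_1,\dots,\delta_m$ be a basis of $\Lambda$. On the family just obtained, write $\tau(x,y)=\sum t_i\delta_i$. Extend successively by $(\delta_i,(0,t_i))$ for $i=1,\dots,m$.

By \eqref{eq:around}, the $i$-th extension moves the endpoint by $t_i\delta_i$, up to an error of at most $D_{\delta_i}$. These errors add, since $\ft$ acts by isometries. The final endpoint thus lies within $\sum D_{\delta_i}$ of $\tau(x,y)\cdot x$. By \eqref{eq:tau} we may take $D=CD_1+\sum D_{\delta_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p,q\in\tM$. Let $D'$ bound the diameters of standard paths between points at distance at most $D$. Since $\tM\cong\R^{2n}$, we can choose $\B$ whose interior contains the closed metric ball of radius $D'+2$ about $q$. Take the family $(Z,y,x)$ of Proposition \ref{prop:coarse}. We show that $x(z)=q$ for some $z$.

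Choose an open coordinate ball about $q$ lying within distance $1$ of $q$. Let $h\colon\tM\to S^{2n}$ collapse its complement to a point $\infty$. Let $\mathbb S=\B_+\cup\B_-$ be the double of $\B$, with its folding map to $\B$, and put $\widehat Z=\mathbb S\times_\B Z$. Since $y$ is essential, $\widehat Z\to\mathbb S$ is injective on cohomology.

For $z\in Z$, let $x_\lambda(z)$, $0\le\lambda\le1$, be the standard path from $y(z)$ to $x(z)$. Define $F_\lambda\colon\widehat Z\to S^{2n}$ to be $h\circ x_\lambda$ over $\B_+$ and $\infty$ over $\B_-$. If $y(z)\in\partial\B$, then the path stays at distance more than $1$ from $q$. So the two definitions agree along the equator, and $F_\lambda$ is a homotopy.

The map $F_0$ is the projection to $\mathbb S$ followed by a map of degree one mod $2$. Hence $F_1^*=F_0^*$ is nonzero on $\check H^{2n}(S^{2n})$, and $F_1$ is surjective. In particular it takes the value $h(q)$. As $h^{-1}(h(q))=\{q\}$, some $x(z)$ equals $q$. This proves (ii).

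For (i), lift the two given points into a fixed compact fundamental set. One ball $\B$ then works for all pairs, so the length of the family is uniform. Project the chain to $M$. A torus with a constant coefficient form acts on itself with $\fl=0$, and the length is then $\dim T=2n$.
\end{proof}

\section{Left-invariant forms on $T^2$-bundles over $T^2$}\label{sec:bundles}

We now prove Theorem \ref{thm:bundles}. It suffices to do so on a finite cover. We may therefore assume that $M=\Gamma\backslash G$, where $G$ is one of the four model groups, $\Gamma$ is a lattice, and $\w$ lifts to a left-invariant form \cite{Ue90,Gei92}. In each case $\Gamma$ meets the center of $G$ in a lattice. The quotient torus acts freely and symplectically on the aspherical manifold $M$, with $\pi_1$-injective orbits.

\begin{proposition}\label{prop:KT}
If $G=\R^4$ or $\Nil^3\times\R$, then the orbits of the central torus are coisotropic for every left-invariant symplectic form.
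\end{proposition}

\begin{proof}
For $\R^4$ the action is transitive. The Lie algebra of $\Nil^3\times\R$ has a basis $e_1,\dots,e_4$ whose only nonzero bracket is $[e_1,e_2]=e_3$. Its center is spanned by $e_3$ and $e_4$. The equation $d\w(e_1,e_2,e_4)=0$ says that $\w(e_3,e_4)=0$, so the orbits are Lagrangian.
\end{proof}

For $\Nil^4$ and $\Sol^3\times\R$ the central torus is only a circle. However, every lattice quotient of these groups has $b_1=2$ and $b^+=1$, and closed curves are plentiful. We use the following consequence of Taubes's theorem $SW=Gr$ and the wall-crossing formula.

\begin{theorem}[Taubes \cite{Tau00}, Li--Liu \cite{LL01}]\label{thm:TLL}
Let $(X,\Omega)$ be a closed connected symplectic $4$-manifold with $b^+=1$ and $c_1=0$. Let $A\in H^2(X;\Z)$ satisfy $A\cdot[\Omega]>0$ and $A^2>b_1(X)$. For a generic tame almost complex structure, the Poincar\'e dual of $A$ is represented by a connected embedded pseudoholomorphic curve of genus $1+A^2/2$.
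\end{theorem}

By Gromov compactness, for \emph{every} tame $J$ this class is represented by a $J$-holomorphic map from a closed, possibly disconnected, Riemann surface of total genus at most $1+A^2/2$.

\begin{proposition}\label{prop:bplus}
If $G=\Nil^4$ or $\Sol^3\times\R$, then $d_J\equiv0$ for every $J$ tamed by a left-invariant symplectic form on $M$.
\end{proposition}

\begin{proof}
A left-invariant symplectic frame trivializes $TM$, so $c_1(J)=0$. After perturbing and rescaling $\w$, we obtain an integral symplectic form $\Omega$ taming $J$. Put $V=\int_M\Omega^2$.

Suppose that $\psi=d_J(p,\cdot)$ is nonconstant for some $p$. Then $\psi(M)$ is an interval of positive length. We construct a closed current in each level of $\psi$, and one more current which must put a definite mass near every level.

\textbf{(1) Currents in the levels.} Let $\ell\in\psi(M)$. Proposition \ref{prop:cyl}, applied to $\w$ and the central circle, gives a Brody cylinder $u$ through a point of $\psi^{-1}(\ell)$. Its image lies in $\psi^{-1}(\ell)$. The annuli $u|_{[-r,r]\times S^1}$ have bounded boundary length, and their areas tend to infinity by \eqref{eq:CS}. Divide their currents of integration by their $\Omega$-areas and take a weak limit. We get a closed current $S_\ell$ supported in $\psi^{-1}(\ell)$, with $S_\ell(\Omega)=1$. By tameness its mass is bounded independently of $\ell$.

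\textbf{(2) Curves of small genus relative to area.} The group $\Gamma$ is polycyclic. Hence every class in $H^2(\Gamma;\Z/k)$ vanishes on a subgroup of finite index \cite[I.2.6]{Ser97}. So there is a connected finite cover $M_k\to M$ on which $[\Omega]=kA_k$ for an integral class $A_k$. Passing to a further cover, we may assume that its degree $d_k$ is at least $k^3$.

For large $k$, apply Theorem \ref{thm:TLL} to $A_k$ and project to $M$. We obtain $J$-holomorphic maps $f_k\colon\Sigma_k\to M$ whose $\Omega$-areas $a_k$ and total genera $g_k$ satisfy
\[
a_k=\frac{d_kV}{k},\qquad g_k\le1+\frac{d_kV}{2k^2},\qquad\frac{g_k}{a_k}\to0.
\]
A subsequence of the currents $(f_k)_*[\Sigma_k]/a_k$ converges weakly to a closed current $S$ of finite mass. Its homology class is Poincar\'e dual to $[\Omega]/V$.

\textbf{(3) Cutting $S$ by levels.} We claim that $\chi(\psi)S$ is closed for every smooth $\chi\colon\R\to\R$. The function $\psi\circ f_k$ is constant on components of genus at most one. On the others it is $1$-Lipschitz for the hyperbolic metric. By Gauss--Bonnet and the conformal invariance of the Dirichlet integral,
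\[
\int_{\Sigma_k}|d(\psi\circ f_k)|^2\le4\pi g_k.
\]
For a smooth $1$-form $\eta$, tameness gives $\int|f_k^*\eta|^2\le Ca_k$. By Stokes' theorem and Cauchy--Schwarz,
\[
\frac1{a_k}\left|\int_{\Sigma_k}\chi(\psi\circ f_k)\,f_k^*d\eta\right|\le C'\sqrt{g_k/a_k}\longrightarrow0.
\]
The masses are bounded and $\chi(\psi)d\eta$ is continuous, so $S(\chi(\psi)d\eta)=0$. This proves the claim.

\textbf{(4) Intersection numbers.} Let $0\le\chi\le1$, with $\chi=1$ near $\ell$. The closed currents $S_\ell$ and $(1-\chi(\psi))S$ have disjoint supports, so their homological intersection number is zero. Hence
\[
\frac1V=[S_\ell]\cdot[S]=[S_\ell]\cdot[\chi(\psi)S]\le C''\mass\bigl(\chi(\psi)S\bigr),
\]
where $C''$ is independent of $\ell$ and $\chi$. Apply this to $m$ distinct levels, using cutoffs with disjoint supports. It gives $\mass(S)\ge m/(C''V)$ for every $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
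For the types $\R^4$ and $\Nil^3\times\R$, combine Proposition \ref{prop:KT} with Theorem \ref{thm:main}. The other two types are covered by Proposition \ref{prop:bplus}.
\end{proof}

In higher dimensions, Theorem \ref{thm:main} applies to every invariant form on a nilmanifold for which the center is coisotropic. Proposition \ref{prop:bplus} suggests that this condition is unnecessary, but its proof is specific to dimension four.

\begin{conjecture}
Every left-invariant symplectic form on a closed nilmanifold is totally non-hyperbolic.
\end{conjecture}

Our argument produces chains. It does not decide whether any two points of a tame almost complex torus lie on a single entire curve.

\appendix
\section{A Calabi--Yau example with nonzero pseudodistance}\label{app}

The manifold below is a Kuga family of abelian surfaces, with the complex structure of the fibers reversed. A similar cancellation of vertical against horizontal Chern classes underlies the examples of Fine--Panov \cite{FP10}.

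\begin{proof}[Proof of Proposition \ref{prop:CY}]
Let $\mathcal O$ be an order in an indefinite quaternion division algebra over $\mathbb Q$, viewed as a lattice in $M_2(\R)=\R^2\oplus\R^2$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\Gamma$ is a cocompact lattice in $\mathrm{SL}_2(\R)$, and $\Sigma=\Gamma\backslash\mathbb H^2$ is a closed surface of genus $g\ge2$. Left multiplication by $\Gamma$ preserves $\mathcal O$. We obtain a flat $T^4$-bundle
\[
P\colon M=\Gamma\backslash\bigl(\mathbb H^2\times M_2(\R)/\mathcal O\bigr)\longrightarrow\Sigma.
\]
Its vertical tangent bundle is $P^*(W\oplus W)$, where $W=\Gamma\backslash(\mathbb H^2\times\R^2)$.

The projectivization of $W$ is the unit tangent bundle of $\Sigma$, so $W$ has Euler number $\pm(g-1)$. Choose a constant area form on $\R^2$ for which the sign is positive. The sum of two copies of it is $\Gamma$-invariant. It defines a closed $2$-form $\w_F$ on $M$ which is symplectic on the fibers and has the horizontal distribution as its kernel. If $\w_B$ is the pullback of the hyperbolic area form, then $\w_F+\w_B$ is symplectic.

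Choose a compatible complex structure on $W$, and lift the complex structure of $\Sigma$ horizontally. The resulting $J$ is compatible, and $TM\cong P^*(T\Sigma\oplus W\oplus W)$ as a complex bundle. The bundle $T\Sigma\oplus W\oplus W$ has degree $(2-2g)+2(g-1)=0$, so $c_1(M)=0$. Finally $P$ is holomorphic, so $d_J(p,q)\ge d_\Sigma(P(p),P(q))$. This is positive whenever $p$ and $q$ lie in different fibers.
\end{proof}

\end{document}
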